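\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}

\begin{document}

\title{Asymptotic regimes for the partition into colonies\\ of a critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partition of a critical branching population according to sites, when migrants move on a countable group and may land on occupied ground. With no assumption on reproduction or migration beyond criticality, the number of colonies is proportional to the population if and only if an explicit series converges. The same argument gives necessary and sufficient tests for the persistence of critical branching systems and for the absolute continuity of L\'evy superprocesses. When the series diverges, we determine the order of the number of colonies under scaling conditions. When it diverges slowly, we obtain exact asymptotics, and the rescaled partition converges to a law which does not depend on the migration.
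\end{abstract}

\section{Introduction}

Picture a population living on a lattice, or on any countable group, in which an individual has one child on average. Children settle at random displacements from their parent, possibly null, and the members of a family who have lived at the same site form a colony. Bertoin \cite{Be} described the partition into colonies under the rule that a migrant always reaches a new site, as in the Virgin Island Model \cite{H}. That rule removes the geometry, and it allows an arbitrary joint law for the numbers of homebody and migrant children. Our purpose is to drop the rule and keep the generality. Distant relatives may now meet, and one would like to know how many colonies there are and how large they are.

The closest work is that of Le Gall and Lin \cite{LL1,LL2}, for independent displacements in $\Z^d$. They proved that the number of sites visited by $n$ individuals, divided by $n$, converges to a constant, and gave sufficient conditions for this constant to be positive. They also found the orders $n^{d/4}$ for $d\le3$ and $n/\log n$ for $d=4$; the latter result was extended by Zhu \cite{Z}. Recurrence is discussed in \cite{BC} and the occupation of a distant site in \cite{CL}. The sites occupied by a single generation are studied in \cite{LZ,BCL}. These works cover the critical dimensions for finite offspring variance and diffusive migration.

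Two older questions turn out to be of the same nature. One is whether an infinite critical system persists. Kallenberg \cite{K} reduced it to the local finiteness of a random backward tree, and explicit answers are known under moment or stability assumptions; see \cite{LMW,GW}. The other is whether a superprocess has a density, which is classical for stable motion and branching \cite{DH,F}. We know of no earlier explicit test for either question in general.

Our results are expressed through the expected number $G_t(x)$ of individuals born at $x$ up to generation $t$. Assume for this summary that displacements are independent, let $\xi$ be the number of children, and put $\psi(s)=\E(1-s)^\xi-1+s$. The number $\gamma_n$ of colonies formed by $n$ individuals grows linearly if and only if
\[
\sum_x\psi(G_\infty(x))<\infty .
\]
Theorem \ref{T1} gives this test for arbitrary dependence between the number and the positions of the children. Corollary \ref{C1} and Theorem \ref{T2} answer the two older questions.

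When the series diverges, let $\lambda(t)$ solve $\sum_x\psi(\lambda G_t(x))=\lambda$, and let $\tau_n\sim n\psi^{-1}(1/n)$. Under scaling conditions, $\E\gamma_n$ has the order of the larger of $n\lambda(\tau_n)$ and $n/\tau_n$ (Theorem \ref{T3}). We do not treat the borderline where these two have the same exponent. Our main limit theorem (Theorem \ref{T4}) concerns all the critical dimensions at once. If $\psi$ varies regularly with index $1+\beta>1$ and $\lambda$ varies slowly, then
\[
\gamma_n\sim\beta^{-1/\beta}\,n\,\lambda(\tau_n)\qquad\text{in probability},
\]
and the rescaled colony sizes follow the law found by Slack \cite{S} for nonspatial processes conditioned to survive. No symmetry, moment condition or local limit theorem is required of the migration.

Here is the plan. Section \ref{s2} reduces the problem to counting first occupants of sites, by the stationarity of the depth-first exploration that underlies \cite{A,LL1}. Section \ref{s3} contains the key observation: the Green function is controlled by a mixture of translates of the hitting probability. This is a branching counterpart of the renewal argument of Dvoretzky and Erd\H{o}s \cite{DE}, and it lets Jensen's inequality replace all pointwise estimates. Sections \ref{s4} and \ref{s5} localize it in time, and Section \ref{s6} gives examples.

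\section{Preliminaries on colonies and pioneers}\label{s2}

Let $\Gamma$ be a countable group with neutral element $o$. For nonnegative functions on $\Gamma$, write $|f|=\sum_xf(x)$ and $f*g(x)=\sum_yf(y)g(y^{-1}x)$. A \emph{brood} is a random finite list $(X_1,\dots,X_\xi)$ in $\Gamma$. An individual at $y$ has children at $yX_1,\dots,yX_\xi$, and the broods of different individuals are i.i.d. We write $\chi$ both for the brood and for the measure $\sum_i\delta_{X_i}$. The standing assumption is
\[
\E\xi=1,\qquad\P(\xi=1)<1 .
\]
Then $p=\E\chi$ is a probability on $\Gamma$. We set
\[
p_k=p^{*k},\qquad G_t=\sum_{0\le k\le t}p_k,\qquad G_{t,T}=\sum_{t<k\le T}p_k,\qquad G=G_\infty .
\]

Let $\psi(s)=\E(1-s)^\xi-1+s$ on $[0,1]$, and extend $\psi$ with constant derivative beyond $1$. Both $\psi'$ and $\eta(s)=\psi(s)/s$ are concave, nondecreasing, and vanish only at $0$. In particular, $\psi$ is convex and $\psi(rs)\le r^2\psi(s)$ for $r\ge1$.

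Consider a sequence of independent families, each issued from an ancestor at $o$ in its own copy of $\Gamma$. List the individuals in depth-first order, one family after the other. Their broods $\chi_1,\chi_2,\dots$ are i.i.d.; see Chapter 6 of \cite{P}. The first $n$ individuals form $\gamma_n$ colonies, with sizes $C_1,\dots,C_{\gamma_n}$. We put
\[
{\mathcal P}_n=\sum_{j=1}^{\gamma_n}\delta_{C_j},\qquad
\gamma_n(z)=\sum_{j=1}^{\gamma_n}\bigl(1-(1-z)^{C_j}\bigr),\quad 0<z\le1,
\]
so that $\gamma_n(1)=\gamma_n$. Let $\theta_m$ denote the shift of the sequence of broods by $m$.

\begin{lemma}\label{L1}
We have $\gamma_{m+n}(z)\le\gamma_m(z)+\gamma_n(z)\circ\theta_m$ and $\E(\gamma_n(z)^2)\le3(\E\gamma_n(z))^2$.
\end{lemma}

\begin{proof}
The families coded by the shifted sequence are subfamilies of the original ones. Cutting at $m$ therefore refines the partition, and $C\mapsto1-(1-z)^C$ is subadditive. Next, $d_k=\gamma_k(z)-\gamma_{k-1}(z)$ lies in $[0,z]$ and is independent of $\gamma_n(z)\circ\theta_k$. It remains to take expectations in
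\[
\gamma_n(z)^2\le\sum_{k\le n}d_k\bigl(z+2\gamma_n(z)\circ\theta_k\bigr)
\]
and to use $z\le\E\gamma_n(z)$.
\end{proof}

Mark each individual independently with probability $z$. The first marked individual of a colony in depth-first order is called its \emph{pioneer}. Let $r_n$ be the probability that the $n$th individual is a pioneer, so that $\E\gamma_n(z)=r_1+\dots+r_n$. For a single family, let $\mu_t(x)$ be the probability that $x$ has a pioneer and that it belongs to generation $t$. Set
\[
q_t=|\mu_t|,\qquad u_t=\sum_{k\le t}\mu_k,\qquad Q_t=|u_t|,\qquad u=u_\infty .
\]
Thus $u(x)$ is the probability that the family has a marked member at $x$. It increases with $z$, and $u\le zG$. The dependence on $z$ will mostly be omitted.

\begin{lemma}\label{L2}
\textup{(i)} The sequences $q_t$ and $r_n$ decrease to the same limit $\kappa(z)$, and $\gamma_n(z)/n\to\kappa(z)$ a.s.

\textup{(ii)} There is an increasing sequence $\tau_n\sim n\psi^{-1}(1/n)$, with $\tau_n/n$ decreasing, such that for all $n,t,z$,
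\[
q_{2t}-\e^{1-t/\tau_n}q_t\le r_n\le q_t+2Q_t/\tau_n .
\]
The expected number of families met by the first $n$ individuals has order $n/\tau_n$.
\end{lemma}

\begin{proof}
Extend the broods to an i.i.d.\ sequence indexed by $\Z$, and let $W$ be a walk with $W_{k+1}-W_k=\xi_k-1$. The parent of $k$ is the largest $j<k$ with $W_j\le W_k$. Let $-D_t$ be the $t$th ancestor of $0$. The $D_t$ are the weak ladder epochs of the reversed walk, which is centered, so they are finite.

Let $N_t$ count the individuals in $[-D_t,-1]$ who live at the same site as $0$, and put $Y_t=z(1-z)^{N_t}$. This sequence decreases. Moreover, $Y_t$ is a function of $\chi_{-1},\dots,\chi_{-D_t}$, so it is independent of the later increments of $D$. With $H_n=\max\{t:D_t<n\}$, stationarity gives
\[
r_n=\E Y_{H_n},\qquad q_t=\sum_{n\ge1}\E(Y_t;D_t=n-1)=\E Y_t .
\]
Now (i) follows from Lemma \ref{L1} and Kingman's subadditive ergodic theorem.

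Define $1/\tau_n=\E(1-\e^{-D_1/n})$. On $\{H_n<t\}$, we have
\[
Y_{H_n}\le2\sum_{j<t}Y_j\bigl(1-\e^{-(D_{j+1}-D_j)/n}\bigr),
\]
because $D_{H_n+1}\ge n$. This gives the upper bound. On $\{D_{2t}-D_t\ge n\}$ we have $Y_{H_n}\ge Y_{2t}$. Hence $r_n\ge q_{2t}-q_t\P(D_t<n)$, and $\P(D_t<n)\le\e(1-1/\tau_n)^t$.

Let $\zeta$ be the size of the first family and $a_n=\E(1-\e^{-\zeta/n})$. Since $\sum_t\P(D_t=k)=\P(\zeta>k)$, we get
\[
\tau_n=\sum_t\E\,\e^{-D_t/n}=a_n/(1-\e^{-1/n}).
\]
The branching property yields $\psi(a_n)=(\e^{1/n}-1)(1-a_n)\sim1/n$, whence the equivalent for $\tau_n$. Finally, the expected number of families is $\sum_{k\le n}\P(D_1\ge k)=\E(D_1\wedge n)$, which has order $n/\tau_n$.
\end{proof}

\section{Green functions, hitting probabilities and linear growth}\label{s3}

The inequality $u\le zG$ can be reversed if one is allowed to average over translations.

\begin{lemma}\label{L3}
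For every $T<\infty$, there is a probability $\pi$ on $\Gamma$ such that
\[
q_TG_T\le u_T*\pi .
\]
\end{lemma}

\begin{proof}
A pioneer of generation $t\ge1$ is also a pioneer for the subfamily of one of the children of the ancestor. Therefore
\begin{equation}\label{E1}
\nu_t:=p*\mu_{t-1}-\mu_t\ge0,\qquad|\nu_t|=q_{t-1}-q_t .
\end{equation}
Since $\mu_0=z\delta_o$, induction gives
\begin{equation}\label{E2}
zp_t=\mu_t+\sum_{j=1}^tp_{t-j}*\nu_j .
\end{equation}
Put $\nu=z^{-1}(\nu_1+\dots+\nu_T)$, which has mass $1-q_T/z$. Summing \eqref{E2} yields $G_T\le z^{-1}u_T+G_T*\nu$. We may assume $q_T>0$, and iteration then proves the claim with $\pi=z^{-1}q_T\sum_{k\ge0}\nu^{*k}$.
\end{proof}

Let $\varphi(s)=\e^{-s}-1+s$, which is comparable to $s\wedge s^2$, and set
\[
I(f)=\sum_{x\in\Gamma}\E\,\varphi\bigl(\chi*f(x)\bigr).
\]
This functional is increasing, convex and invariant under right translations. Hence $I(f*\pi)\le I(f)$ for every probability $\pi$.

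\begin{theorem}\label{T1}
If $I(G)=\infty$, then $\gamma_n/n\to0$ a.s. If $I(G)<\infty$, then ${\mathcal P}_n/n$ converges weakly a.s.\ to a deterministic measure on $\N$ with first moment $1$. In particular, $\gamma_n/n$ then has a positive limit.
\end{theorem}

\begin{proof}
Writing $s_i=u(X_i^{-1}x)$, introduce
\[
F(x)=\E\Bigl(1-\prod_i(1-s_i)\Bigr),\qquad
N(x)=\E\Bigl(\sum_is_i-1+\prod_i(1-s_i)\Bigr).
\]
We have $u=z\delta_o+(1-z\delta_o)F$ and $N=p*u-F$. Summing \eqref{E1} over $t$ gives $\sum_t\nu_t=N+zF\delta_o$, so
\begin{equation}\label{E3}
z-\kappa(z)=|N|+zF(o).
\end{equation}
Since $0\le\prod\e^{-s_i}-\prod(1-s_i)\le\frac12\sum s_i^2$, we also have
\begin{equation}\label{E4}
|N|\le I(u)\le|N|+\tfrac12\|u\|_2^2 .
\end{equation}

Suppose $I(G)<\infty$, which forces $G<\infty$. By dominated convergence,
\[
z-\kappa(z)\le I(zG)+z^2G(o)=o(z)\qquad\text{as }z\to0 .
\]
The measures ${\mathcal P}_n/n$ have first moment $1$, so they are tight. By Lemma \ref{L2}, a.s.\ every limit point $m$ satisfies $\sum_jm_j(1-(1-z)^j)=\kappa(z)$ for all rational $z$. This determines $m$, and its first moment is $\lim_{z\to0}\kappa(z)/z=1$.

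Conversely, take $z=1$ and suppose $\kappa=\kappa(1)>0$. We first check that $u\in\ell^2$. Choose $a,b$ with $\rho=\P(\xi\ge2,X_1=a,X_2=b)>0$. The quantity averaged in $N$ increases in each $s_i$, so it is at least $s_1s_2$ when $\xi\ge2$. By \eqref{E3},
\[
\langle\delta_a*u_T,\delta_b*u_T\rangle\le1/\rho .
\]
On the other hand, $u_T$ is summable, $u_T(o)\le1$, and $u_T\le p*u_T$ away from $o$. Therefore
\[
\frac12\sum_{x,y}p(x)p(y)\|\delta_x*u_T-\delta_y*u_T\|_2^2=\|u_T\|_2^2-\|p*u_T\|_2^2\le1 .
\]
As $p(a),p(b)\ge\rho$, these two bounds give $\|u_T\|_2^2\le\rho^{-1}+\rho^{-2}$. Thus $u\in\ell^2$, and $I(u)<\infty$ by \eqref{E4}.

Lemma \ref{L3} now gives $I(\kappa G_T)\le I(u)$ for every $T$. Since $\varphi(rs)\le r^2\varphi(s)$ for $r\ge1$, we conclude that $I(G)\le\kappa^{-2}I(u)<\infty$.
\end{proof}

Persistence is the special case where time is one of the coordinates.

\begin{corollary}\label{C1}
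Start from a Poisson field of unit intensity on $\Gamma$. The number of individuals of generation $t$ at $o$ converges in law as $t\to\infty$. The limit has mean $1$ if
\[
\sum_{t\ge0}\sum_{x\in\Gamma}\E\,\varphi\bigl(\chi*p_t(x)\bigr)<\infty,
\]
and it is zero otherwise.
\end{corollary}

\begin{proof}
Work on $\Gamma\times\Z$ with the displacements $(X_i,1)$. The series is then $I(G)$. The generating function of the number in question, evaluated at $1-z$, is $\exp(-q_t)$, which tends to $\exp(-\kappa(z))$. We have just seen that $\kappa(z)\sim z$ as $z\to0$ in the first case, and that $\kappa\equiv0$ in the second.
\end{proof}

The argument also applies in the continuum. Consider any L\'evy process in $\R^d$, and let $U$ be its law at an independent standard exponential time. Take any critical branching mechanism
\[
\Psi(s)=bs^2+\int_0^\infty\varphi(rs)\,\Pi(\d r),\qquad b\ge0,\quad\int_0^\infty(r\wedge r^2)\,\Pi(\d r)<\infty .
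\]
Let $(Z_t)$ be the superprocess with this motion and with mechanism $s+\Psi(s)$, started from $\delta_0$. The linear term makes the occupation measure ${\mathcal O}=\int_0^\infty Z_t\,\d t$ integrable, with $\E{\mathcal O}=U$.

\begin{theorem}\label{T2}
The measure ${\mathcal O}$ is a.s.\ absolutely continuous if and only if $U$ has a density $g$ with $\int\Psi(g(x))\,\d x<\infty$.
\end{theorem}

\begin{proof}
Either property implies that $U$ has a density $g$, so we assume this. Let $f_r$ be the uniform density on the centered ball of radius $r$, and let $L$ be the density of the absolutely continuous part of ${\mathcal O}$. For $a>0$, put
\[
v_r(x)=-\ln\E\exp(-a\,{\mathcal O}*f_r(x)),\qquad v(x)=-\ln\E\exp(-aL(x)).
\]
The log-Laplace equation for occupation measures (see Chapter II of \cite{LG}) reads
\[
v_r+g*\Psi(v_r)=a\,g*f_r .
\]
In particular, $\int v_r+\int\Psi(v_r)=a$. Lebesgue's differentiation theorem gives $v_r\to v$ a.e.\ as $r\to0$. The convergence also holds in $L^1$, because $0\le v_r\le ag*f_r$ and $g*f_r\to g$ in $L^1$.

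Suppose $\int\Psi(g)<\infty$. Jensen's inequality gives $a\int\E L\ge\int v\ge a-\int\Psi(ag)$. Letting $a\to0$, we get $\int\E L=1$, so the singular part vanishes.

Suppose that ${\mathcal O}$ is absolutely continuous, and take $a=1$. Then $k=\int v>0$, and $\Psi(v_r)$ has mass tending to $1-k$. Iterate the identity
\[
g=v_r+(g-g*f_r)+g*\Psi(v_r)
\]
as in Lemma \ref{L3}. We obtain probabilities $\pi_r$ such that $v*\pi_r\to kg$ in $L^1$. By Fatou's lemma and Jensen's inequality, $\int\Psi(kg)\le\int\Psi(v)\le1$. Hence $\int\Psi(g)\le k^{-2}$.
\end{proof}

Apply this to the space-time motion. It shows that $Z_t$ is a.s.\ absolutely continuous for almost every $t$ if and only if the motion has densities $\rho_t$ with $\int_0^1\!\int\Psi(\rho_t(x))\,\d x\,\d t<\infty$. Large times play no role because the inner integral decreases in $t$.

\section{The order of the number of colonies}\label{s4}

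From now on, the displacements are \emph{independent}: they are i.i.d.\ with law $p$, and independent of $\xi$. Constants implied by $\lesssim$ and $\asymp$ may depend on the model, but never on $z$ or on time. Put
\[
J(f)=\sum_x\psi(f(x)).
\]
This functional is increasing, convex, superadditive and invariant under translations on both sides. Thus $J(f*g)$ is bounded by both $J(|g|f)$ and $J(|f|g)$.

For $0\le t\le T\le\infty$, let $w_{t,T}=\sum_{t\le k<T}p*\mu_k$. By \eqref{E1}, we have $u_T-u_t\le w_{t,T}\le1$.

\begin{lemma}\label{L4}
With $w=w_{t,T}$ and $q_\infty=\kappa(z)$,
\[
J(w)\le q_t-q_T\le J(w)+\sum_x\bigl(\eta(w_{0,t})+z\delta_o\bigr)w+\sum_x\eta(w)\,w_{T,\infty}.
\]
\end{lemma}

\begin{proof}
Let $v=p*u=w_{0,t}+w+w_{T,\infty}$. The pioneer of $x$ for the $i$th subfamily is a pioneer for the family exactly when neither the ancestor nor the first $i-1$ subfamilies put a mark at $x$. Since $\sum_{i\ge1}\P(\xi\ge i)(1-v)^{i-1}=1-\eta(v)$, we get
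\[
\mu_{k+1}=(1-z\delta_o)(1-\eta(v))\,(p*\mu_k).
\]
Hence $q_t-q_T$ lies between $\sum w\eta(v)$ and $\sum w\eta(v)+zw(o)$. To conclude, use $\eta(w)\le\eta(v)$, the subadditivity of $\eta$, and the inequality $x\eta(x+y)\le\eta(x)(x+y)$.
\end{proof}

For $t=0$ and $T=\infty$, this reads $J(v)\le z-\kappa(z)\le J(v)+zv(o)$, where $u-z\delta_o\le v\le zG$. If $J(G)<\infty$, it gives $\kappa(z)\sim z$. It also gives $J(u)<\infty$, so Lemma \ref{L3} shows that $\kappa(1)>0$ implies $J(G)<\infty$. The criterion of Theorem \ref{T1} is therefore equivalent to $J(G)<\infty$.

Now define
\[
\lambda(t)=\sup\{\lambda\in(0,1]:J(\lambda G_t)\le\lambda\}.
\]
This function is nonincreasing, and $J(\lambda(t)G_t)=\lambda(t)$ whenever $\lambda(t)<1$. It tends to $0$ exactly when $J(G)=\infty$. We consider the following conditions, for some $\alpha\in(0,1)$:
\begin{align*}
&\text{(A)}&\psi(rs)&\lesssim r^{1+\alpha}\psi(s),&&0<r,s\le1,\\
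&\text{(B)}&\lambda(t)&\lesssim(T/t)^{1-\alpha}\lambda(T),&&1\le t\le T,\\
&\text{(B$'$)}&\lambda(T)&\lesssim(t/T)^{1+\alpha}\lambda(t),&&1\le t\le T.
\end{align*}

\begin{theorem}\label{T3}
Assume \textup{(A)}.

\textup{(i)} Under \textup{(B)}, we have $\E\gamma_n\asymp n\lambda(\tau_n)$.

\textup{(ii)} Under \textup{(B$'$)}, the expected number of colonies of a family is finite, and $\E\gamma_n\asymp n/\tau_n$.
\end{theorem}

Since every family has a colony, the estimate in (i) must fail when $t\lambda(t)\to0$. So the exponent $1$ in (B) cannot be increased.

Assume (A) in the rest of this section. It extends to $s$ in any bounded interval, so
\begin{equation}\label{E5}
J(rf)\lesssim r^{1+\alpha}J(f)\qquad\text{if }r\le1\text{ and }J(f)\le1 .
\end{equation}
Separating the sites where $g\le Rf$ from the others, we also get, for some constant $c$,
\begin{equation}\label{E6}
\sum_x\eta(f)g\le RJ(f)+cR^{-\alpha}J(g)\qquad\text{if }R\ge1\text{ and }J(g)\le1 .
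\end{equation}

\begin{lemma}\label{L5}
For every $\varepsilon>0$, there is $y\in(0,1)$ such that $q_T\ge(1-\varepsilon)z$ whenever $z\le y\lambda(T)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{L4} with $t=0$. As $w\le zG_T$, \eqref{E5} gives $J(w)\lesssim y^\alpha z$. In particular, $w(o)$ is small when $y$ is small. Moreover, $J(w_{T,\infty})\le z$. By \eqref{E6},
\[
1-q_T/z\lesssim Ry^\alpha+R^{-\alpha}+w(o).
\]
Choose $R$ large and then $y$ small.
\end{proof}

To localize Lemma \ref{L3} in time, we smooth it with the probability $\bar p_s=G_{s,2s}/s$. Observe that
\begin{equation}\label{E7}
G_{2s,T}\le\bar p_s*G_T .
\end{equation}

\begin{proposition}\label{P1}
If \textup{(B)} holds and $\lambda(t)\to0$, then $q_t\asymp z\wedge\lambda(t)$ and $Q_t\lesssim tq_t$ for $t\ge1$.
\end{proposition}

\begin{proof}
By \eqref{E5}, we can fix $K>1$ such that $J(\lambda G_{2s})\le\lambda/12$ whenever $K\lambda\le\lambda(2s)$. Suppose that integers $t,s,T$, a number $\rho>0$ and a probability $\pi$ satisfy
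\begin{equation}\label{E8}
\rho G_T\le u*\pi,\qquad K\lambda(T)\le\lambda(2s),\qquad Q_t\le\rho s .
\end{equation}
Write $\lambda=\lambda(T)$. By \eqref{E7},
\[
\lambda G_T\le\lambda G_{2s}+\frac\lambda\rho\,\bar p_s*u_t*\pi+\frac\lambda\rho\,\bar p_s*(u-u_t)*\pi .
\]
The value of $J$ is $\lambda$ on the left side, and at most $\lambda/12$ on each of the first two terms. Since $J(f_1+f_2+f_3)\le3\sum J(f_i)$, we obtain
\begin{equation}\label{E9}
\lambda(T)\le6J\bigl(\lambda(T)(u-u_t)/\rho\bigr).
\end{equation}
We shall also use $J(u-u_t)\le q_t$ from Lemma \ref{L4}, and the following consequence of (B):
\begin{equation}\label{E10}
1+\sum_{k=1}^t\lambda(k)\lesssim t\lambda(t)\lesssim(t/s)^\alpha s\lambda(2s),\qquad1\le t\le s .
\end{equation}

\emph{Upper bound.} Let $M$ be the maximum of $q_k/\lambda(k)$ over a range $1\le k\le T_1$, attained at $T$. We may assume that $M$ is large. Then $T$ is large, since $\lambda(T)\le1/M$. Let $s$ be the largest integer with $\lambda(2s)\ge K\lambda(T)$. It is large too, and $\lambda(2s)\lesssim\lambda(T)$.

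Take $\rho=q_T=M\lambda(T)$ and $t=\lfloor\varepsilon s\rfloor$. By \eqref{E10}, $Q_t\lesssim\varepsilon^\alpha\rho s$. So Lemma \ref{L3} gives \eqref{E8} for a small $\varepsilon$ which does not depend on $M$. By \eqref{E9} and \eqref{E5},
\[
\lambda(T)\lesssim M^{-1-\alpha}q_t\le M^{-\alpha}\lambda(t)\lesssim M^{-\alpha}\lambda(T).
\]
Hence $M$ is bounded. As $q_t\le z$, we have $q_t\lesssim z\wedge\lambda(t)$, and then $Q_t\lesssim t(z\wedge\lambda(t))$ by \eqref{E10}.

\emph{Lower bound.} Let $y$ be given by Lemma \ref{L5} for the value $1/2$. For $t\ge1$, put $s=\lceil t/\varepsilon\rceil$, and let $T$ be the smallest integer with $K\lambda(T)\le\lambda(2s)$. Then $\lambda(T)\gtrsim\lambda(2s)$. If $z\le y\lambda(T)$, we have $q_t\ge q_T\ge z/2$.

Otherwise, apply Lemmas \ref{L3} and \ref{L5} with the marking probability $y\lambda(T)$. As $u$ increases with $z$, the first condition of \eqref{E8} holds with $\rho=y\lambda(T)/2$. The third holds for a small fixed $\varepsilon$, by the upper bound and \eqref{E10}. Then \eqref{E9} yields $\lambda(t)\lesssim\lambda(T)\le24y^{-2}q_t$.
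\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $z=1$.

(i) If $\lambda$ does not tend to $0$, the claim follows from Theorem \ref{T1}. Otherwise, use Lemma \ref{L2}(ii) with $t=\lceil R\tau_n\rceil$ for a large fixed $R$. Since $q_{2t}\gtrsim q_t$, Proposition \ref{P1} gives $r_n\asymp\lambda(\tau_n)$. It remains to sum, using $\lambda(\tau_n)\le\lambda(\tau_k)\lesssim(n/k)^{1-\alpha}\lambda(\tau_n)$ for $k\le n$.

(ii) Let $t\le T\le s$ be large integers. Put
\[
\hat G=\sum_k(1-1/T)^kp_k,\qquad\hat u=\sum_k(1-1/T)^k\mu_k .
\]
Summing \eqref{E2} with these weights gives $\hat G=\hat u+\hat G*\hat\nu$ for some $\hat\nu\ge0$, necessarily of mass $1-|\hat u|/T$. So there is a probability $\pi$ with
\begin{equation}\label{E11}
|\hat u|\,\hat G/T=\hat u*\pi .
\end{equation}
With $\lambda=\lambda(s)$, introduce the norm $\|f\|=\inf\{r>0:J(\lambda f/r)\le\lambda\}$. It is monotone and translation invariant, and $\|G_s\|=1$. By \eqref{E5},
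\[
\|f\|\lesssim\lambda+\bigl(\lambda^\alpha J(f)\bigr)^{1/(1+\alpha)}\qquad\text{if }J(f)\le1 .
\]
Apply this to $\lambda(k)G_k$ for $1\le k\le s$, and to $u-u_t$. Using (B$'$) and $q_t\le Q_t/t$, we get
\[
\|G_k\|\lesssim(k/s)^\alpha,\qquad
s\|u-u_t\|\lesssim s^{-\alpha}+\bigl(s^{1-\alpha^2}Q_t/t\bigr)^{1/(1+\alpha)} .
\]
Convolve \eqref{E11} on the left with $G_s$. Since $G_s*p_k\ge G_s-G_{k\wedge s}$, we find for some constant $c$ that
\[
|\hat u|\bigl(1-c(T/s)^\alpha\bigr)\le Q_t+(s+1)\|u-u_t\| .
\]
Fix $\varepsilon>0$ with $(1+3\varepsilon)(1-\alpha^2)<1$. Take $t'=\lceil t^{1+\varepsilon}\rceil$, $T=\lceil t^{1+2\varepsilon}\rceil$ and $s=\lceil t^{1+3\varepsilon}\rceil$. As $|\hat u|\ge(1-t'/T)Q_{t'}$ and $Q_t\ge1$, it follows that $Q_{t'}\le(1+t^{-\varepsilon'})Q_t$ for some $\varepsilon'>0$ and all large $t$. By iteration, $Q_\infty<\infty$. This is the expected number of colonies of a family, and Wald's identity and Lemma \ref{L2}(ii) complete the proof.
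\end{proof}

\section{Limit laws in the critical dimensions}\label{s5}

We now suppose that
\begin{equation}\label{E12}
\begin{gathered}
\psi\text{ varies regularly at }0\text{ with index }1+\beta\in(1,2],\\
\lambda\text{ varies slowly at }\infty\text{ and tends to }0 .
\end{gathered}
\end{equation}
The first condition says that $\xi$ is attracted to a stable law with index $1+\beta$. If $\psi(s)\sim\vartheta s^{1+\beta}$, the second says that $\sum_xG_t(x)^{1+\beta}$ is unbounded and varies slowly, and then
\begin{equation}\label{E13}
\lambda(t)^{-\beta}\sim\vartheta\sum_xG_t(x)^{1+\beta}.
\end{equation}
Let $\Lambda_\beta$ be the law on $(0,\infty)$ with Laplace transform $1-(1+s^{-\beta})^{-1/\beta}$. For $\beta=1$, it is the standard exponential law.

\begin{theorem}\label{T4}
Assume \eqref{E12}, and set $b_n=\beta^{1/\beta}/\lambda(\tau_n)$. Then, in probability,
\[
\frac{b_n}{n}\gamma_n\to1\qquad\text{and}\qquad
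\frac{b_n}{n}\sum_{j=1}^{\gamma_n}\delta_{C_j/b_n}\to\Lambda_\beta\quad\text{weakly}.
\]
If the law of $\xi$ has span one, the same holds for a single family conditioned to have exactly $n$ members.
\end{theorem}

The proof has two steps. We first show that $q_t$ asymptotically solves a differential equation, and then we use subadditivity to pass from expectations to random variables. By Potter's bounds \cite{BGT}, (A) and (B) hold, so Proposition \ref{P1} is available. Write $h(t)=\lambda(t)^{-\beta}$.

\begin{lemma}\label{L6}
Let $t\to\infty$ and $T\ge t$, in such a way that $h(T)=O(h(t))$. Then, uniformly in $z$,
\[
q_T^{1+\beta}\bigl(h(T)-h(t)\bigr)-o(\lambda(t))\le q_t-q_T\le q_t^{1+\beta}\bigl(h(T)-h(t)\bigr)+o(\lambda(t)).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(t)$. Throughout, $s$ denotes an integer in $[t/5,2T]$. For such $s$ we have $\lambda(s)\asymp\lambda$, $q_s=O(\lambda)$ and $Q_s=O(s\lambda)$.

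If $J(f)\to0$, then $\sup f\to0$. Regular variation then gives $J(rf)=(r^{1+\beta}+o(1))J(f)$, uniformly for bounded $r$. Taking $f=\lambda(s)G_s$, we obtain
\begin{equation}\label{E14}
J(yG_s)=y^{1+\beta}h(s)+o(\lambda)\qquad\text{for }y=O(\lambda).
\end{equation}
Superadditivity and the slow variation of $h$ now yield $J(\lambda G_{s,2s})=o(\lambda)$. We claim that, for nonnegative functions $f$ and $g$ with $|f|=O(s\lambda)$ and $J(g)=O(\lambda)$,
\begin{equation}\label{E15}
J(\bar p_s*f)=o(\lambda)\qquad\text{and}\qquad\sum_x\eta(f)\,(\bar p_s*g)=o(\lambda).
\end{equation}
The first bound follows from $J(\bar p_s*f)\le J(|f|G_{s,2s}/s)$. It holds equally for the reflected kernel $\check p_s(x)=\bar p_s(x^{-1})$. By concavity of $\eta$, the sum in \eqref{E15} is at most $\sum\eta(\check p_s*f)g$. The second bound therefore follows from \eqref{E6}.

Next, the concavity of $\psi'$ implies
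\[
0\le\psi(x+y)-\psi(x)-\psi(y)\le2\eta(x)y .
\]
With $s=\lfloor t/4\rfloor$, \eqref{E7} gives $G_{t,T}\le\bar p_s*G_T$. So \eqref{E14} and \eqref{E15} show that
\begin{equation}\label{E16}
J(yG_{t,T})=y^{1+\beta}\bigl(h(T)-h(t)\bigr)+o(\lambda)\qquad\text{for }y=O(\lambda).
\end{equation}
By slow variation, this remains true if $t$ is replaced on the left by $2t$ or by $t'=\lfloor t/2\rfloor$.

For the lower bound, Lemma \ref{L3} and \eqref{E7} give
\[
J(q_TG_{2t,T})\le J\bigl(\bar p_t*u_t+\bar p_t*(u_T-u_t)\bigr)
\le\frac{J(\bar p_t*u_t)}{\varepsilon}+\frac{J(u_T-u_t)}{1-\varepsilon}
\]
for every $\varepsilon\in(0,1)$. The first numerator is $o(\lambda)$ by \eqref{E15}. The second is at most $q_t-q_T$ by Lemma \ref{L4}. Apply \eqref{E16} and let $\varepsilon\to0$.

For the upper bound, we estimate the three terms in Lemma \ref{L4}. Iterating \eqref{E1} gives $\mu_k\le p_j*\mu_{k-j}$, whence
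\[
w_{t,T}\le G_{t',T}*\mu_{t'},\qquad
w_{k,\infty}\le\bar p_{\lfloor k/4\rfloor}*w_{\lfloor k/2\rfloor,\infty}\quad\text{for }k=t,T .
\]
Moreover, $J(w_{\lfloor k/2\rfloor,\infty})\le q_{\lfloor k/2\rfloor}=O(\lambda)$. The function $f=w_{0,t}+z\delta_o$ has mass $O(t\lambda)$, and $\eta(w_{0,t})+z\delta_o\lesssim\eta(f)$. Thus \eqref{E15}, used with $k=t$, shows that the second term is $o(\lambda)$. The third is $o(\lambda)$ in the same way, with $k=T$, because $|w_{t,T}|=O(T\lambda)$. The first is at most $J(q_{t'}G_{t',T})$. Altogether,
\[
q_t-q_T\le q_{t'}^{1+\beta}\bigl(h(T)-h(t)\bigr)+o(\lambda).
\]
Applied to the pair $(t',t)$, this gives $q_{t'}=q_t+o(\lambda)$, which ends the proof.
\end{proof}

\begin{proposition}\label{P2}
As $T\to\infty$, uniformly in $z\in(0,1]$,
\[
q_T\sim\ell(T,z):=\bigl(z^{-\beta}+\beta h(T)\bigr)^{-1/\beta}.
\]
\end{proposition}

\begin{proof}
We argue along sequences $(T,z)$. Lemma \ref{L5} covers the case $z/\lambda(T)\to0$, so assume $z\gtrsim\lambda(T)$. Fix $\varepsilon\in(0,1)$. As $h(k+1)/h(k)\to1$, we can choose $t$ with $h(t)\sim\varepsilon h(T)$. By Proposition \ref{P1}, $q_k\asymp\lambda(T)$ for $t\le k\le T$.

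Cut $[t,T]$ into boundedly many intervals, on each of which $h$ grows by a factor at most $1+\varepsilon'$. By Lemma \ref{L6}, $q$ varies on each of them by a factor $1+O(\varepsilon')+o(1)$. The same lemma then shows that the increment of $q^{-\beta}$ is $\beta(1+O(\varepsilon'))$ times that of $h$, up to $o(h(T))$. Summing and letting $\varepsilon'\to0$, we get
\[
q_T^{-\beta}-q_t^{-\beta}=\beta\bigl(h(T)-h(t)\bigr)+o(h(T)).
\]

It remains to bound $q_t^{-\beta}-z^{-\beta}$, which is nonnegative. If $z^\beta h(t)\le\sqrt\varepsilon$, Lemma \ref{L5} bounds it by $\omega(\varepsilon)z^{-\beta}$, where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Otherwise, Proposition \ref{P1} gives
\[
q_t^{-\beta}\lesssim z^{-\beta}+h(t)\lesssim\sqrt\varepsilon\,h(T).
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply the upper bound of Lemma \ref{L2}(ii) with $t=\lfloor\varepsilon\tau_n\rfloor$, and the lower bound with $t=\lfloor\tau_n/\varepsilon\rfloor$. Letting $\varepsilon\to0$, Propositions \ref{P1} and \ref{P2} give $r_n\sim\ell(\tau_n,z)$, uniformly in $z$. For $k\le n$,
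\[
1\le\ell(\tau_k,z)/\ell(\tau_n,z)\le\lambda(\tau_k)/\lambda(\tau_n),
\]
and $n\mapsto\lambda(\tau_n)$ varies slowly. By Karamata's theorem, $\E\gamma_n(z)\sim n\ell(\tau_n,z)$, uniformly in $z$.

Fix an integer $K$. By Lemma \ref{L1}, $\gamma_n(z)$ is at most a sum of $K$ independent copies of $\gamma_{\lceil n/K\rceil}(z)$. The mean of this sum is equivalent to $\E\gamma_n(z)$, and its variance is at most $3/K$ times its squared mean. Letting $K\to\infty$, we see that the positive part of $\gamma_n(z)/\E\gamma_n(z)-1$ tends to $0$ in $L^1$. As this variable is centered, we conclude that for every sequence $(z_n)$,
\begin{equation}\label{E17}
\frac{\gamma_n(z_n)}{n\,\ell(\tau_n,z_n)}\to1\qquad\text{in probability}.
\end{equation}
The choice $z_n=1$ gives $b_n\gamma_n/n\to1$. The choice $z_n=1-\e^{-s/b_n}$ gives
\[
\frac{b_n}{n}\sum_j\bigl(1-\e^{-sC_j/b_n}\bigr)\to(1+s^{-\beta})^{-1/\beta},\qquad s>0 .
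\]
The continuity theorem for Laplace transforms proves the first assertion.

It remains to establish \eqref{E17} given $\zeta=n$. We drop $z_n$ from the notation and write $\ell=\ell(\tau_n,z_n)$. Read $\chi_1,\dots,\chi_n$ cyclically, starting after an independent uniform index $V$, and compute $\gamma'_m$ from the first $m$ terms. By the cycle lemma, these terms have the law of i.i.d.\ broods conditioned on $\xi_1+\dots+\xi_n=n-1$. If $m/n\to x\in(0,1)$, Gnedenko's local limit theorem for $\xi$ shows that the first $m$ terms have a bounded density with respect to the i.i.d.\ law. Hence
\begin{equation}\label{E18}
\gamma'_m/(n\ell)\to x\qquad\text{in probability}.
\end{equation}

Cut the cycle at $V$ and at $V+\lfloor n/2\rfloor$. A final segment of $\chi_1,\dots,\chi_n$ codes complete families, so the two arcs refine the original partition. By \eqref{E18}, $\gamma_n\le(1+o(1))n\ell$ in probability.

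For the lower bound, recall that the conditioned walk $W$, suitably rescaled, converges in the Skorohod sense to a normalized stable excursion \cite{D}. This excursion is continuous and null at $0$, and it is bounded away from $0$ on compact subsets of $(0,1)$. Fix $y\in(0,1/3)$ and condition on $V\le\varepsilon n$, which preserves \eqref{E18}. For small $\varepsilon<y$ and large $n$, with probability at least $1-y$,
\[
W_k\ge W_{V+1}\qquad\text{for all }k\in[yn,(1-y)n].
\]
On this event, none of these individuals starts a new family in the shifted sequence, so they all belong to one subfamily. Therefore $\gamma_n\ge\gamma'_{\lfloor(1-2y)n\rfloor}-\gamma'_{\lceil yn\rceil}$. By \eqref{E18}, the right side is $(1-3y+o(1))n\ell$, and $y$ is arbitrary.
\end{proof}

\section{Examples}\label{s6}

\subsection{Homebodies and migrants}

As in \cite{Be}, let an individual have $\xi^{\mathrm h}$ homebody children and $\xi^{\mathrm m}$ migrant children, with any critical joint law such that $\E\xi^{\mathrm m}>0$. Let the migrants make independent steps, and write $G^{\mathrm m}$ for the Green function of the step law.

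Contract every migrant, together with its line of homebody descendants, into a single individual. The contracted groups have finite mean size. They form a critical branching random walk with independent displacements, whose offspring number is the variable $M$ of \cite{Be}, namely the number of migrants produced by one group. The occupied sites are unchanged. Writing $\psi_M$ for the function $\psi$ built from $M$, we see that a positive proportion of the migrants found new colonies if and only if
\[
\sum_x\psi_M(G^{\mathrm m}(x))<\infty .
\]
This is the exact condition under which the Virgin Island rule predicts the right order for the number of colonies.

\subsection{Nearest-neighbor migration}

For simple random walk on $\Z^d$ with $d\ge3$, we have $G(x)\sim A_d\|x\|^{2-d}$. Here $A_d=2/((d-2)\omega_d)$, and $\omega_d$ is the volume of the unit ball; see \cite{LLi} for this and for the estimates on $G_t$ used below. Since $\psi(s)\asymp\E(s\xi\wedge s^2\xi^2)$, the number of colonies grows linearly if and only if
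\[
d\ge5\qquad\text{and}\qquad\E\bigl(\xi^{d/(d-2)}\bigr)<\infty .
\]
On a free group of rank $r\ge2$, $G(x)$ is proportional to $(2r-1)^{-k}$ when $x$ has length $k$. The condition then becomes $\E(\xi\ln^+\xi)<\infty$.

Return to $\Z^d$ and assume $\psi(s)\sim\vartheta s^{1+\beta}$. If $d<2+2/\beta$, then $\lambda(t)\asymp t^{d/2-1-1/\beta}$. Theorem \ref{T3} gives $\E\gamma_n\asymp n^{\beta d/(2+2\beta)}$ for $d>2/\beta$, and $\E\gamma_n\asymp n^{1/(1+\beta)}$ for $d<2/\beta$.

Every dimension $d\ge4$ is critical for $\beta=2/(d-2)$. Indeed, in that case $\sum_xG_t(x)^{1+\beta}\sim\frac12d\,\omega_dA_d^{1+\beta}\ln t$ and $\ln\tau_n\sim\frac2d\ln n$. By \eqref{E13} and Theorem \ref{T4},
\[
\gamma_n\sim\frac{n}{A_d\,(\beta^2\vartheta\ln n)^{(d-2)/2}} .
\]
For $d=4$ and geometric offspring, $\vartheta=1$, and we recover the equivalent $\pi^2n/(2\ln n)$ of \cite{LL1}.

\subsection{A single generation}

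Let $\Omega_t$ be the number of sites occupied by generation $t$ of one family. On $\Gamma\times\Z$ with $z=1$, we have $q_t=\E\Omega_t$. Suppose that $\xi$ has finite variance $\sigma^2$, and let $m_t=\sum_{k\le t}\|p_k\|_2^2$ be the expected number of meetings of two independent walks up to time $t$. Whenever $m_t$ is unbounded and varies slowly, Proposition \ref{P2} gives
\[
\E\Omega_t\sim\frac{2}{\sigma^2m_t} .
\]
This covers the planar walks considered in \cite{LZ,BCL}. It applies equally to genuinely two-dimensional walks with only a second moment, and to walks on $\Z$ with symmetric Cauchy tails.

\end{document}
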